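\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title{Color-avoiding cascades and the collapse of interdependent networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The giant color-avoiding connected component of an edge-colored graph is usually not color-avoiding connected as a graph in its own right, so passing to it can be iterated. With two colors, this iteration is the cascade of failures in interdependent networks. If vertices are deleted one by one, the set that survives the cascade disappears abruptly. We determine the scaling limit of this collapse.

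For Erd\H{o}s--R\'enyi layers, and for configuration models with $2+\eps$ degree moments, the last cascade takes order $n^{1/3}$ rounds, as predicted in the physics literature. Its duration and the sizes preceding it converge jointly to explicit functionals of Brownian motion with parabolic drift. Scale-free layers with degree exponent $\gamma\in(2,3)$ form different universality classes: the limit is driven by a stable process and the duration has order $n^{(\gamma-2)/(2\gamma-3)}$. We assume a non-degeneracy condition, which is automatic for Erd\H{o}s--R\'enyi layers. For these layers we also identify the Gaussian critical window and prove the predicted $n^{1/4}$ law for cascades that start in it and collapse.
\end{abstract}

\section{Introduction}\label{sec:intro}

Percolation theory measures the robustness of a network by the size of the part that stays connected after damage. In color-avoiding percolation, introduced by Krause, Danziger and Zlati\'c~\cite{KDZ}, colors stand for shared vulnerabilities, and two vertices count as connected if they remain connected after the removal of any one color. R\'ath, Varga, Fekete and Molontay~\cite{RVFM} began the rigorous study of this model on edge-colored Erd\H{o}s--R\'enyi (ECER) graphs. They found the density of the giant color-avoiding connected component, and they asked about critical behavior and about configuration models. Lichev and Schapira~\cite{LS} removed a technical assumption from~\cite{RVFM} and studied the regimes without a giant.

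As pointed out in~\cite{RVFM}, the paths that hold a color-avoiding connected component together may leave it. If the vertices outside the giant stop working, the giant therefore shrinks, and this repeats until what remains supports itself. With two colors, this is the \emph{cascade of failures in interdependent networks} of Buldyrev, Parshani, Paul, Stanley and Havlin~\cite{BPPSH}. Its outcome is the \emph{mutual giant}, the largest set that induces a connected graph in each color.

The mutual giant vanishes discontinuously: one deletion destroys a set of linear size~\cite{BPPSH,BDGM}. Much of the interest in the model concerns how this happens. Buldyrev et al.\ predicted a critical window of width $n^{-1/2}$ and cascades of order $n^{1/4}$ rounds at the deterministic threshold. Zhou et al.~\cite{ZBCBSH} found, by simulations and a branching heuristic, a plateau of order $n^{1/3}$ rounds at the threshold of the individual sample. Lee, Choi, Kert\'esz and Kahng~\cite{LCKK} proposed this $n^{1/3}$ law, for the cascade set off by a single deletion, as a universal feature of such transitions.

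On the rigorous side, Molloy~\cite{M} and Jerrum and Makai~\cite{JM} determined the threshold and the density of the mutual giant for two Erd\H{o}s--R\'enyi layers with fixed mean degrees. Their results do not describe the collapse itself, and we know of no published proof of the predictions above.

In this paper, we prove a scaling limit for the collapse. It gives the joint limit law of the duration of the last cascade, the size of the jump, and the sizes of the mutual giant on the way to the jump. The theorem applies to any two randomly coupled layers that satisfy conditions concerning only ordinary site percolation. It proves the $n^{1/3}$ law for Erd\H{o}s--R\'enyi graphs and light-tailed configuration models. It also shows that this law \emph{fails} for scale-free networks, and it gives the correct exponent there.

Several ideas behind the proof come from earlier work. The observation that each layer experiences the cascade as one larger random attack is the basis of the calculation in~\cite{BPPSH}, and so is the idea of counting rounds by an integral. Brownian motion with parabolic drift entered random graph theory in the work of Aldous~\cite{A}. Dembo and Montanari~\cite{DM} used its minimum to locate the threshold for cores of hypergraphs, and Janson and Luczak~\cite{JL} obtained a Gaussian window for the $k$-core. For cores, the deletion process is a Markov chain of degree counts. Here we condition on both layers completely and draw all the randomness from the matching between them.

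Section~\ref{sec:main} contains the definitions and results, and Section~\ref{sec:notation} some notation. Section~\ref{sec:coupling} couples the cascade with site percolation, and Section~\ref{sec:limit} proves the scaling limit. We treat configuration models in Section~\ref{sec:CM} and the critical window in Section~\ref{sec:ER}. Section~\ref{sec:open} lists open questions.

\section{Statements of main results}\label{sec:main}

We write $[n]=\{1,\dots,n\}$. The colors are $1$ and $2$, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\begin{definition}[Randomly coupled layers]
Let $H_1,H_2$ be independent random (multi)graphs on $[n]$, called \emph{layers}. Let $\pi_1,\pi_2$ be independent uniform permutations of $[n]$, independent of the layers. In the two-colored graph $G$, the vertices $u,v$ are joined in color $j$ if $\pi_j(u)\pi_j(v)$ is an edge of $H_j$. We denote the graph of color $j$ by $G^j$.
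\end{definition}

If $H_j$ is an Erd\H{o}s--R\'enyi graph with edge probability $1-e^{-\lambda_j/n}$, then $G$ is the two-colored ECER graph of~\cite{RVFM}.

\begin{definition}[Color-avoiding cascade]
Fix a small $\eta>0$. For $S\subseteq[n]$, let $\Phi_j(S)$ be the union of the components of $G^j[S]$ with at least $\eta n$ vertices. We call $S$ \emph{stable} if $\Phi_1(S)=\Phi_2(S)=S$. A \emph{round} of the cascade replaces $S$ by $\Phi_1(S)\cap\Phi_2(S)$. The cascade started from $S$ ends at the largest stable subset $\Psi(S)$ of $S$. Its \emph{duration} is the number of rounds needed to get there.
\end{definition}

When each color has one large component, a round passes to the color-avoiding connected component formed by their intersection, and $\Psi(S)$ is the mutual giant of $G[S]$. None of our limits depends on $\eta$.

\begin{definition}[Attack process]
Let $\mathcal M_0=\Psi([n])$. While $\mathcal M_i\neq\emptyset$, choose $u\in\mathcal M_i$ uniformly and let $\mathcal M_{i+1}=\Psi(\mathcal M_i\setminus\{u\})$. Let $\mathcal M_I$ be the last nonempty set. We write $J_n(i)=|\mathcal M_{I-i}|$, and $T_n$ for the duration of the cascade that destroys $\mathcal M_I$. Undefined values are set to $0$.
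\end{definition}

Equivalently, we delete all vertices in a uniformly random order and record the changes of the mutual giant. Thus $J_n(0)$ is the size of the jump.

\begin{definition}[Percolation profile]
Let $(U_v)_{v\in[n]}$ be independent uniform \emph{marks} in $(0,1)$, and let $V_x=\{v:U_v<x\}$. Layer $j$ has \emph{profile} $\theta_j$ if $\theta_j$ is continuous and, for each $x\in[0,1]$, the two largest components of $H_j[V_x]$ have sizes $\theta_j(x)n+o_\Pp(n)$ and $o_\Pp(n)$. For $s\in(0,1]$, let
\[
x_j(s)=\sup\{x:\theta_j(x)\le s\},\qquad P(s)=\frac{x_1(s)x_2(s)}{s}.
\]
\end{definition}

The ratio $\theta_j(x)/x$ is the limiting probability that a retained vertex lies in the giant, so it is nondecreasing. Hence $x_j$ is continuous, it inverts $\theta_j$ on $(0,\theta_j(1)]$, and $x_j(s)\ge s$.

\begin{assumption}[Non-degenerate collapse]\label{asm:min}
Both layers have profiles, and $P$ attains its infimum $p_c<1$ at a unique point $s_*$. Near $s_*$ the functions $x_j$ are $C^2$ with positive derivatives, and $P''(s_*)>0$. We take $\eta<s_*$.
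\end{assumption}

The numbers $p_c$ and $s_*$ are the threshold and the jump predicted in~\cite{BPPSH}. Let
\[
w_j(s)=\frac{s\,x_j'(s)}{x_j(s)},\qquad w_j=w_j(s_*),\qquad b=\frac{s_*P''(s_*)}{p_c}.
\]
Since $sP'(s)/P(s)=w_1(s)+w_2(s)-1$, we have $w_1+w_2=1$.

\begin{definition}[Regular layer]\label{def:regular}
Let $\alpha\in(1,2]$, $a_n=n^{1/(2\alpha-1)}$ and $\ell_n=\exp(\sqrt{\log n})$. Layer $j$ is \emph{$\alpha$-regular} if there are $C,\delta_0>0$, a sequence $\eps_n\to0$ and a continuous function $\sigma_j\ge0$ such that w.h.p.\ the following holds for all $x$. Suppose that $\cC=\Phi_j(V_x)$ has density $s=|\cC|/n$ with $|s-s_*|\le\delta_0$. Choose $u\in\cC$ uniformly, and let $D=|\cC|-|\Phi_j(\cC\setminus\{u\})|$. Then, averaging over $u$ only,
\begin{enumerate}[(R1)]
\item $|\mathbf E D-1/w_j(s)|\le\eps_n a_n^{1-\alpha}$;
\item if $\alpha=2$, then $|\mathbf{Var}\,D-\sigma_j(s)|\le\eps_n$ and $\mathbf E[D^2;D>\ell_n]\le\eps_n$;

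if $\alpha<2$, then $\mathbf P(D>y)\le Cy^{-\alpha}$ for $y\ge\ell_n$, and $|y^\alpha\mathbf P(D>y)-\sigma_j(s)|\le\eps_n$ for $\ell_n\le y\le a_n/\eps_n$.
\end{enumerate}
\end{definition}

In words: the damage caused by one deletion has the mean dictated by the profile, and it has either finite variance or a tail of index $\alpha$. An $\alpha'$-regular layer is also $\alpha$-regular for every $\alpha<\alpha'$, with $\sigma_j=0$.

\begin{definition}[Limit process]
Let $\sigma=\sum_j w_j^{1+\alpha}\sigma_j(s_*)$, and let $(\mathcal L(t))_{t\in\mathbb R}$ be the following centered L\'evy process with $\mathcal L(0)=0$. If $\alpha=2$, it is Brownian motion with variance $\sigma$ per unit time. If $\alpha<2$, it is the $\alpha$-stable process without negative jumps whose jumps larger than $y$ arrive at rate $\sigma y^{-\alpha}$. For $u\ge0$, let
\[
W(t)=\mathcal L(t)+\tfrac12bt^2,\qquad \underline W=\inf W,\qquad \tau(u)=\inf\{t:W(t-)\le\underline W+u\}.
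\]
\end{definition}

\begin{theorem}[Scaling limit of the collapse]\label{thm:main}
Suppose that Assumption~\ref{asm:min} holds, that both layers are $\alpha$-regular, and that $\sigma>0$. Then, jointly in distribution,
\begin{gather*}
\frac{T_n}{a_n^{\alpha-1}}\longrightarrow 2w_1w_2\int_{\tau(0)}^\infty\frac{dt}{W(t)-\underline W},\qquad
\frac{J_n(0)-s_*n}{a_n^\alpha}\longrightarrow-\tau(0),\\
\left(\frac{J_n(\lfloor ua_n\rfloor)-s_*n}{a_n^\alpha}\right)_{u\ge0}\longrightarrow\big(-\tau(u)\big)_{u\ge0}\quad\text{in }L^1_{\mathrm{loc}}[0,\infty).
\end{gather*}
The integral is almost surely positive and finite.
\end{theorem}

We next turn to configuration models, that is, to uniform pairings of half-edges with given degrees $(d_v)_{v\in[n]}$. Let $F_n(y)=|\{v:d_v>y\}|/n$. Let $\mathsf d$ be the limiting degree and $F(y)=\Pp(\mathsf d>y)$.

\begin{assumption}[Degrees of index $\alpha$]\label{asm:deg}
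We have $\sum_{y\ge0}|F_n(y)-F(y)|\le n^{1/\alpha-1+o(1)}$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\alpha=2$, and $F_n(y)\le Cy^{-\beta}$ for some $\beta>2$.
\item $1<\alpha<2$ and $F_n(y)\le Cy^{-\alpha}$. Moreover, $y^\alpha F_n(y)\to\kappa>0$ whenever $y\to\infty$ with $y\le n^{c}$ for some fixed $c<1/\alpha$.
\end{enumerate}
\end{assumption}

For example, one can take $F_n=\lfloor nF\rfloor/n$ if $\mathsf d$ has $2+\eps$ moments or if $F(y)\sim\kappa y^{-\alpha}$. If the degree sum is odd, we discard one half-edge.

\begin{theorem}[Regularity of random graphs]\label{thm:CM}
Under Assumption~\ref{asm:min}, a configuration model with degrees of index $\alpha$ is $\alpha$-regular, and an Erd\H{o}s--R\'enyi layer is $2$-regular. In both cases $\sigma_j(s_*)>0$.
\end{theorem}

So Theorem~\ref{thm:main} applies to any two such layers, with $\alpha$ equal to the smaller of their indices.

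\begin{corollary}[The $n^{1/3}$ law for ECER graphs]\label{cor:ER}
Let $G$ be a two-colored ECER graph such that $s<(1-e^{-\lambda_1s})(1-e^{-\lambda_2s})$ for some $s>0$. Then Assumption~\ref{asm:min} holds, and Theorem~\ref{thm:main} holds with $a_n=n^{1/3}$ and with $\mathcal L$ a standard Brownian motion.
\end{corollary}

\begin{corollary}[Scale-free layers]\label{cor:SF}
Let both layers be configuration models with degrees of index $\alpha=\gamma-1$, where $2<\gamma<3$. Under Assumption~\ref{asm:min}, the ratio $T_n/n^{(\gamma-2)/(2\gamma-3)}$ converges in distribution to a positive and finite limit. For every such $\gamma$, the assumption holds, with $p_c=4(\alpha-1)/\alpha^2$, if both layers have degree generating function $\big((1-z)^\alpha-1+\alpha z\big)/(\alpha-1)$.
\end{corollary}

Our last result concerns a single large attack.

\begin{theorem}[Critical window and the $n^{1/4}$ law]\label{thm:window}
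In the setting of Corollary~\ref{cor:ER}, fix $\zeta\in\mathbb R$. Start the cascade from a uniformly random set of $h=p_cn+(\zeta+o(1))\sqrt n$ vertices. Let $\Gamma$ be normal with mean $-s_*\zeta/p_c$ and variance $s_*-s_*^2/p_c$. Then the probability that the cascade ends at $\emptyset$ tends to $\Pp(\Gamma>0)$. Conditionally on this event, its duration divided by $n^{1/4}$ converges in distribution to
\[
2\pi w_1w_2\sqrt{\frac{2}{b\,\Gamma}}\qquad\text{conditioned on }\Gamma>0 .
\]
\end{theorem}

\section{Notation}\label{sec:notation}

Positive constants $c,C$ may change from line to line. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We abbreviate $a=a_n$, so that $n=a^{2\alpha-1}$. Note that
\begin{equation}\label{eq:scales}
n^{1/\alpha-1+o(1)}=o(a^{1-\alpha}).
\end{equation}
The maps $\Phi_j$ are monotone and idempotent. In particular, $\Phi_j(S)\subseteq S'\subseteq S$ implies $\Phi_j(S')=\Phi_j(S)$.

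It is convenient to run a cascade in \emph{stages}, which apply $\Phi_1$ and $\Phi_2$ alternately.

\begin{claim}[Rounds and stages]\label{claim:stages}
The numbers of rounds and of stages needed to get from $S$ to $\Psi(S)$ differ by at most $1$.
\end{claim}
\begin{proof}
Let $A_i$ and $B_i$ be the sets left after $i$ stages and $i$ rounds, respectively. Monotonicity gives $B_i\subseteq A_i$. If $A_i\subseteq B_{i-1}$, then $A_{i+1}\subseteq B_i$, because one of the maps fixes $A_i$ and the other sends it to $A_{i+1}$. Thus $A_{i+1}\subseteq B_i\subseteq A_i$ for all $i$.
\end{proof}

\begin{claim}[Uniform profile]\label{claim:uniform}
W.h.p., simultaneously for all $x$, the largest component of $H_j[V_x]$ has size $\theta_j(x)n+o(n)$, and no other component has $\eta n$ or more vertices.
\end{claim}
\begin{proof}
The first statement follows from monotonicity and the continuity of $\theta_j$. For the second, take a grid on which $\theta_j$ has increments below $\eta/2$. Suppose that there are two large components at some $x$ between consecutive grid points $x'<x''$. W.h.p.\ both of them, and the giant at $x'$, lie in the giant at $x''$. One of the two is disjoint from the giant at $x'$. Hence $\theta_j(x'')-\theta_j(x')\ge\eta-o(1)$, a contradiction.
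\end{proof}

\section{The connection between the cascade and site percolation}\label{sec:coupling}

The aim of this section is to show that each color, viewed on its own, undergoes ordinary site percolation.

\begin{definition}[Deletion process]
We define sets $[n]=S_n\supset\dots\supset S_0$ with $S_{r-1}=S_r\setminus\{v_r\}$. Cascades are run in stages. A stage of color $j$ starting from $S$ deletes the vertices of $S\setminus\Phi_j(S)$ one at a time, in increasing order of $\pi_j$. Such a step \emph{hits} the other color only. When $S_r$ is stable, we make an \emph{attack}: we delete the vertex of $S_r$ with the largest mark and start a new cascade. An attack hits both colors.

Let $N_j(r)=|\Phi_j(S_r)|$. Let $p_r$ be the mark of the last vertex attacked before $S_r$ is reached, with $p_r=1$ if there is none.
\end{definition}

A step that does not hit color $j$ leaves $\Phi_j(S_r)$ unchanged. In Section~\ref{sec:ER} we begin with a fixed number of attacks, regardless of stability. The next lemma covers this variant too.

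Take independent auxiliary variables $\beta_r$ and $U'_r$, where $\beta_r$ is distributed as the maximum of $r$ uniform variables and $U_r'$ is uniform. Let $Q_r=\prod_{q>r}\beta_q$. The vector $(Q_0,\dots,Q_{n-1})$ has the law of $n$ uniform order statistics. Let $\mathcal F_r$ be generated by $H_1,H_2$ and by $v_q,\pi_1(v_q),\pi_2(v_q),p_{q-1},\beta_q,U'_q$ for $q>r$. It determines the sets $\pi_j(S_r)$, and hence the type of the next step.

\begin{lemma}[Decoupling of the colors]\label{lem:coupling}
\leavevmode
\begin{enumerate}[(i)]
\item Given $\mathcal F_r$, the labels $\pi_j(v_r)$ in the colors that are hit are independent and uniform in $\pi_j(S_r)$.
\item There are marks $U^j_v$ and numbers $z_{j,r}$ such that
\begin{equation}\label{eq:clocks}
\Phi_j(S_r)=\Phi_j\big(\{v:U^j_v<z_{j,r}\}\big),\qquad z_{1,r}z_{2,r}=p_rQ_r .
\end{equation}
The $2n$ variables $U^j_{\pi_j^{-1}(u)}$ are independent, uniform, and independent of $(H_1,H_2)$.
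\end{enumerate}
\end{lemma}
\begin{proof}
Given $\mathcal F_r$, the restrictions $\pi_j|_{S_r}$ are uniform bijections onto their images, the marks $U_v$ on $S_r$ are uniform in $(0,p_r)$, and all of these are independent. This follows by induction on the steps. An attack reveals the largest mark, its vertex and the two labels of that vertex. A step in a stage of color $j$ reveals the vertex with a known $\pi_j$-label, and its other label. Both operations preserve the property, and (i) follows.

Put $z_{j,n}=1$. If the step from $S_r$ hits only color $j$, multiply $z_j$ by $\beta_r$. If it is an attack, multiply $z_1$ by $p_{r-1}/p_r$ and $z_2$ by $\beta_r$. This gives the second identity in~\eqref{eq:clocks}. Let $U^j_{v_r}=z_{j,r-1}$ if color $j$ is hit, and $U^j_{v_r}=U'_rz_{j,r}$ otherwise.

Given $\mathcal F_r$, a color $j$ that is hit receives a uniform label and an independent mark distributed as $\beta_rz_{j,r}$, independently of the other color. This is the law of the position and value of the maximum of $r$ independent uniform variables in $(0,z_{j,r})$. A color that is not hit receives a uniform mark at a known label. Induction upwards from $r=0$ now shows that, given $\mathcal F_r$, the marks attached to the labels in $\pi_j(S_r)$, $j=1,2$, are independent and uniform in $(0,z_{j,r})$. The case $r=n$ is the last assertion of (ii).

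Finally, let $B=\{v:U^j_v<z_{j,r}\}$. Then $S_r\subseteq B$, and each vertex of $B\setminus S_r$ was deleted in a stage of color $j$. Suppose that $\Phi_j(B)\not\subseteq S_r$, and let $v_q$ be the first deleted vertex of $\Phi_j(B)$. Then $\Phi_j(B)\subseteq S_q$, so $v_q\in\Phi_j(S_q)$, which is impossible in a stage of color $j$. Hence $\Phi_j(B)\subseteq S_r\subseteq B$, and the first identity follows.
\end{proof}

Thus the stable sets visited form the attack process. By Claim~\ref{claim:uniform}, w.h.p.\ the nonempty ones are connected in both colors. Let $r_*=\lfloor s_*n\rfloor$.

\begin{lemma}[Localization of the collapse]\label{lem:local}
For each small $\delta>0$ there is $c>0$ such that w.h.p.
\begin{enumerate}[(i)]
\item $r-N_j(r)\le\delta n$ for $j=1,2$ whenever $|r-r_*|\le\delta n$;
\item $S_r$ is stable for some $r$ with $\delta n/2\le r-r_*\le\delta n$;
\item $\max_j(r-N_j(r))\ge cn$ whenever $\eta n\le r\le r_*-\delta n$.
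\end{enumerate}
\end{lemma}
\begin{proof}
The following estimates hold w.h.p., uniformly in $r\ge\eta n$. We have $Q_r=r/n+o(1)$ and $p_{r-1}=p_r-o(1)$. Since $N_j(r)\le r$, Claim~\ref{claim:uniform} and~\eqref{eq:clocks} give $z_{j,r}\le x_j(r/n)+o(1)$. If $N_j(r)>0$, they give $z_{j,r}=x_j(N_j(r)/n)+o(1)$. Therefore
\begin{equation}\label{eq:pr}
p_r\le P(r/n)+o(1),\qquad p_r=\frac nr\prod_{j}x_j\big(N_j(r)/n\big)+o(1),
\end{equation}
where the second relation requires both $N_j(r)$ to be positive.

At a stable set, $p_r=P(r/n)+o(1)$. As $p_r$ changes only at attacks, $p_r\ge p_c-o(1)$ throughout. Hence $z_{j,r}\ge x_j(r/n)\,p_c/P(r/n)-o(1)$. For $|r-r_*|\le\delta n$ we have $P(r/n)=p_c+O(\delta^2)$, so $r-N_j(r)=O(\delta^2n)$. This proves (i).

If (ii) fails, then at $r=\lceil r_*+\delta n/2\rceil$ we have $p_r\ge\min\{1,\min_{s\ge s_*+\delta}P(s)\}-o(1)$. For small $\delta$ this minimum exceeds $P(s_*+\delta/2)$, contrary to~\eqref{eq:pr}.

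For $r\le r_*$ we have $p_r\le p_{r_*}\le p_c+o(1)$, whereas $\min_{[\eta,s_*-\delta]}P>p_c$. So (iii) follows from the second relation in~\eqref{eq:pr}.
\end{proof}

\section{Convergence of the collapse}\label{sec:limit}

In this section we prove Theorem~\ref{thm:main}. We measure the number of vertices waiting to be deleted by a process $Y$. It turns out to be a reflected martingale with parabolic drift, and the length of a stage is proportional to its value.

\subsection{A martingale decomposition}

Fix a small $\delta<\delta_0/3$, and use the time $t=r_*-r$ for $|t|\le\delta n$. Call a state \emph{good} if it satisfies Lemma~\ref{lem:local}(i) and both sets $\Phi_j(S_r)$ satisfy (R1) and (R2). Goodness is $\mathcal F_r$-measurable. By Lemmas~\ref{lem:coupling} and~\ref{lem:local}, w.h.p.\ all states with $|t|\le\delta n$ are good. Define
\[
Y_j(t)=r_*\log\frac{x_j(r/n)}{x_j(N_j(r)/n)},\qquad Y=Y_1+Y_2,\qquad f(t)=r_*\log\frac{P(r/n)}{p_c}.
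\]
Then $Y_j\ge0$, and $Y(t)=0$ if and only if $S_r$ is stable. By Taylor's formula, $f(t)\ge bt^2/(4n)-1$ and $|f(t+1)-f(t)|\le C(|t|+1)/n$. For $t=o(n)$ we have $f(t)=(1+o(1))bt^2/(2n)+o(1)$.

Consider a stage of color $j$ that starts at time $t$ and is not the first of its cascade. The other color then contributes $0$ to $Y(t)$, so the length of the stage is
\begin{equation}\label{eq:length}
r-N_j(r)=(1+O(\delta))\,Y(t)/w_j .
\end{equation}
The error is $o(1)$ instead of $O(\delta)$ if $t$ and $Y(t)$ are $o(n)$.

Now consider a step from a good state. Let $D_j$ be the decrease of $N_j$, and $X_j$ the decrease of $r_*\log x_j(N_j/n)$. Condition (R2) implies $D_j\le Cn^{1/\alpha}$. Hence
\begin{equation}\label{eq:X}
X_j=\frac{r_*}{N_j}\,w_j(N_j/n)\,D_j\,\big(1+O(n^{1/\alpha-1})\big).
\end{equation}
Suppose that color $j$ is hit. By Lemma~\ref{lem:coupling}(i), with probability $N_j/r$ the variable $D_j$ is distributed as $D$ in Definition~\ref{def:regular}, and otherwise it is $0$. So (R1) and~\eqref{eq:scales} give
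\begin{equation}\label{eq:mean}
\E[X_j\mid\mathcal F_r]=r_*/r+o(a^{1-\alpha}).
\end{equation}
If color $j$ is not hit, then $X_j=0$. Since $x_1(s)x_2(s)=sP(s)$, we also have
\[
Y(t+1)-Y(t)=f(t+1)-f(t)-r_*/r+X_1+X_2+O(1/n).
\]

Let $\xi=\sum_j(X_j-\E[X_j\mid\mathcal F_r])$ at good states, and $\xi=0$ at the others. Let $M$ be the process with these increments and $M(0)=0$. As long as the states are good,
\begin{equation}\label{eq:decomp}
Y=Z+A,\qquad Z(t)=f(t)+M(t)+E(t).
\end{equation}
Here $E(0)=0$ and the increments of $E$ are uniformly $o(a^{1-\alpha})$. The process $A$ increases by $r_*/r\le2$ at each attack and is otherwise constant.

Let $y_0=a^{(\alpha-1)/3}$. Since $\ell_n=n^{o(1)}$, integrating the tail bound in (R2) gives
\begin{equation}\label{eq:moment}
\E\big[\min(\xi^2,y|\xi|)\mid\mathcal F_r\big]\le Cy^{2-\alpha},\qquad y\ge y_0 .
\end{equation}
For $\alpha=2$ this is just the variance bound. Split $\xi$ according to whether $|\xi|\le y$, and center both parts. Doob's inequality for the small parts and Markov's inequality for the large ones give
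\begin{equation}\label{eq:max}
\Pp\Big(\max_{0\le i\le q}|M(t+i)-M(t)|>y\Big)\le Cq\,y^{-\alpha},\qquad y\ge y_0 .
\end{equation}
The same bound holds for the martingale of a single color.

\subsection{The invariance principle}

Apply~\eqref{eq:max} on the intervals $[-2^iLa^\alpha,2^iLa^\alpha]$, $i\ge1$, and sum over $i$. For large fixed $L$, with probability at least $1-CL^{1-2\alpha}-o(1)$ we get
\begin{equation}\label{eq:far}
Z(t)\ge \frac{bt^2}{8n}\qquad\text{whenever }La^\alpha\le|t|\le\delta n .
\end{equation}
Also $\max_{|t|\le La^\alpha}|Z(t)|=O_\Pp(a)$ by~\eqref{eq:max}.

Since $Y\ge0$ and $A$ is nondecreasing, $A(t)\ge-\min_{t'\le t}Z(t')$. If $t'$ is the last zero of $Y$ up to time $t$, then $A(t)\le-Z(t')+2$. Such a zero exists for $t\ge-\delta n/2$ by Lemma~\ref{lem:local}(ii). For these $t$, therefore,
\begin{equation}\label{eq:reflect}
0\le Y(t)-\Big(Z(t)-\min_{t'\le t}Z(t')\Big)\le2 .
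\end{equation}
In particular, $\max_{|t|\le La^\alpha}Y(t)=O_\Pp(a)$.

\begin{proposition}[Invariance principle]\label{prop:IP}
For every $L$, the process $Z(\lfloor ta^\alpha\rfloor)/a$, $|t|\le L$, converges in distribution to $W$ in the Skorokhod topology.
\end{proposition}
\begin{proof}
The term $f$ gives the parabola and $E$ is negligible, so it remains to treat $M$. Consider $ta^\alpha$ consecutive steps in the window, and let $R_j$ of them hit color $j$. By~\eqref{eq:mean} and~\eqref{eq:max}, the change of $Y_j$ during these steps is
\[
-(w_j+o(1))\,ta^\alpha+(1+o(1))R_j+O_\Pp(a).
\]
As $0\le Y_j\le Y=O_\Pp(a)$, we get $R_j/a^\alpha\to w_jt$ in probability. Since $w_1+w_2=1$, only $o_\Pp(a^\alpha)$ of the steps are attacks. In the window, $N_j/r\to1$ and $X_j=(w_j+o(1))D_j$ uniformly.

Below, sums run over these steps, probabilities are conditional on the past, and limits are in probability. If $\alpha=2$, then (R2) gives, for each $y>0$,
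\[
a^{-2}\sum\E\,\xi^2\to\sigma t,\qquad a^{-2}\sum\E[\xi^2;|\xi|>ya]\to0 .
\]
These are the hypotheses of the martingale functional central limit theorem \cite[Theorem VIII.3.33]{JS}.

If $\alpha<2$, then $\xi\ge-C$, and (R2) gives
\[
\sum\Pp(\xi>ya)\to\sigma ty^{-\alpha},\qquad y>0 .
\]
By~\eqref{eq:moment}, the terms $\xi/a$ of size at most $y$ have total second moment $O(y^{2-\alpha})$, and those of size above $y$ have total first moment $O(y^{1-\alpha})$. Let $y\to0$ in the first bound and $y\to\infty$ in the second, and recall that $\xi$ is centered. It follows that the summed truncated means, truncated variances and jump measures converge to the characteristics of $\mathcal L$, uniformly in $t$. For an adapted triangular array, this implies convergence in the Skorokhod topology \cite[Theorem VIII.2.29]{JS}.
\end{proof}

\subsection{Short stages}

Proposition~\ref{prop:IP} says nothing about the stages made while $Y=o(a)$. We control them by showing that a small cascade is likely to stop soon.

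\begin{lemma}[Small cascades die out]\label{lem:die}
There is a constant $K$, and for every $L$ there is $c_L>0$, with the following property for large $n$. Let $y_0\le y\le c_La$, and suppose that $0<Y\le y$ at a stopping time in $[-La^\alpha,La^\alpha]$. Then, with conditional probability at least $1/2$, a zero of $Y$ or a state that is not good occurs within $\lceil Ky^\alpha\rceil$ steps.
\end{lemma}
\begin{proof}
Stop when $Y$ leaves $(0,8y)$, when the state is not good, or after $\lceil Ky^\alpha\rceil$ steps. Let $\rho$ be the number of steps made. None of them is an attack. The total change of $f+E$ is at most $CK(L+1)y^\alpha a^{1-\alpha}$, which is at most $y$ if $c_L$ is small. By optional stopping, the final value of $Y$ has mean at most $2y$. So it is at least $8y$ with probability at most $1/4$. It now suffices to prove $\E\rho\le Cy^\alpha$ with $C$ independent of $K$ and $L$, and to take $K=4C$.

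Choose $j$ with $\sigma_j(s_*)>0$, and let $\rho_j$ of the steps hit color $j$. Each step changes $Y_j$ by $X_j-w_j+o(1)$, and $Y_j\ge0$. By~\eqref{eq:mean}, this gives
\[
\E\rho\le C(y+\E\rho_j).
\]
If $\alpha<2$, each of these hits pushes $Y$ above $8y$ with probability at least $cy^{-\alpha}$, so $\E\rho_j\le Cy^\alpha$. If $\alpha=2$, each of them has conditional variance at least $c$. The total change of $M$ is at most $Cy$ plus its last increment in absolute value. Hence, by (R2),
\[
c\,\E\rho_j\le Cy^2+C\,\E\sum\xi^2\mathbf 1[|\xi|>y]\le Cy^2+o(1)\,\E\rho .
\]
In both cases $\E\rho\le Cy^\alpha$.
\end{proof}

Let $t_0$ be the last zero of $Y$ in $[-\delta n,\delta n]$. By Lemma~\ref{lem:local}, w.h.p.\ it exists and corresponds to the last nonempty stable set $\mathcal M_I$.

\begin{lemma}[Short stages are few]\label{lem:short}
Fix $L\geq1$ and $\eps>0$. If $i_0$ is large, then with probability at least $1-\eps-o(1)$, at most $\eps a^{\alpha-1}$ stages start at times $t\in(t_0,La^\alpha]$ with $t\ge-La^\alpha$ and $Y(t)\le2^{-i_0}a$.
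\end{lemma}
\begin{proof}
Let $y=2^{-i}a\ge y_0$ with $i\ge i_0$. Cover the times in $[-La^\alpha,La^\alpha]$ at which $0<Y\le y$ greedily by \emph{trials}. Each trial consists of $\lceil Ky^\alpha\rceil$ steps and starts at the first such time not yet covered. A trial \emph{fails} if the event in Lemma~\ref{lem:die} does not occur.

There are at most $CL2^{i\alpha}$ trials. Hence the probability that $3i$ consecutive trials fail is at most $CL2^{i\alpha-3i}\le CL2^{-i}$. Outside an event of probability $CL2^{-i_0}+o(1)$, this happens for no $i\geq i_0$ and all states are good.

Every trial that starts after $t_0$ then fails. So the relevant times with $Y\le y$ are covered by at most $3i$ trials. By~\eqref{eq:length}, at most $Ciy^{\alpha-1}$ stages start with $y/2<Y\le y$. At the lowest level we count steps instead: at most $Cy_0^\alpha\log n=o(a^{\alpha-1})$ stages start with $Y\le y_0$. The total is at most
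\[
\Big(C\sum_{i\ge i_0}i\,2^{-i(\alpha-1)}+o(1)\Big)a^{\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Proof of the scaling limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Almost surely $W(t)\to\infty$ as $|t|\to\infty$. For rationals $q<q'$, the infima of $W$ over $(-\infty,q]$ and $[q',\infty)$ are almost surely different. Indeed, their difference contains the independent summand $W(q')-W(q)$, which has a density. Thus $W-\underline W$ is bounded away from $0$ outside every neighborhood of $\tau(0)$.

By Proposition~\ref{prop:IP} and~\eqref{eq:far}, we may use Skorokhod's representation theorem to assume that the rescaled process $Z$, its minimum and the location of its near-minima converge almost surely.

\emph{The sizes.} Every zero of $Y$ is a running minimum of $Z$, by~\eqref{eq:reflect}. After $t_0$, the process $A$ increases only once, so $Z(t_0)\le\min Z+2$. Hence $t_0/a^\alpha\to\tau(0)$. As $J_n(0)=r_*-t_0$, the second limit follows.

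Let $t_i$ be the $i$-th zero of $Y$ before $t_0$, with $i=\lfloor ua\rfloor$. It exists w.h.p., because $A$ increases by order $n$ between the zero given by Lemma~\ref{lem:local}(ii) and $t_0$. We have
\[
Z(t_i)-Z(t_0)=A(t_0)-A(t_i)\le2i .
\]
So $t_i=O_\Pp(a^\alpha)$ by~\eqref{eq:far}, and the difference is in fact $(u+o(1))a$. Since $t_i$ is a running minimum, it lies between the first passage times of $Z$ below $\min Z+(u+\eps)a$ and below $\min Z+(u-\eps)a$, for any fixed $\eps\in(0,u)$. Thus $t_i/a^\alpha\to\tau(u)$ at every continuity point $u>0$ of $\tau$. The functions are monotone, so the third limit follows.

\emph{The duration.} By Claim~\ref{claim:stages}, we may count the stages after $t_0$. At these times $Y=Z-\min Z+O(1)$. Fix $L$ and $\eps'>0$.

On $[t_0+\eps'a^\alpha,La^\alpha]$, the rescaled process $Y/a$ is bounded above and away from $0$, and it converges to $W-\underline W$. We can split this interval into a bounded number of pieces on which $Y/a$ has arbitrarily small oscillation. By~\eqref{eq:length}, two consecutive stages inside a piece have total length close to $Y/w_1+Y/w_2=Y/(w_1w_2)$. This is $o(a^\alpha)$, and each endpoint of a piece affects only $O(1)$ stages. So the number of stages starting in the interval, divided by $a^{\alpha-1}$, converges to
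\begin{equation}\label{eq:riemann}
2w_1w_2\int_{\tau(0)+\eps'}^L\frac{dt}{W(t)-\underline W}.
\end{equation}

It remains to bound the number of other stages.
\begin{itemize}
\item After time $\delta n$ there are $O(1)$ stages, by Lemma~\ref{lem:local}(iii). Once fewer than $\eta n$ vertices are left, one stage deletes them all.
\item On $[La^\alpha,\delta n]$ we have $Y(t)\ge ct^2/n$ by~\eqref{eq:far}. At most $Cn/t+1$ stages start in $[t,2t]$, which gives $Ca^{\alpha-1}/L+O(\log n)$ in total.
\item On $[t_0,t_0+\eps'a^\alpha]$, at most $C\eps'2^{i_0}a^{\alpha-1}+O(1)$ stages start with $Y>2^{-i_0}a$. The remaining ones are bounded by Lemma~\ref{lem:short}.
\end{itemize}
Choose $L$ large, then $i_0$ large, and then $\eps'$ small. These contributions, divided by $a^{\alpha-1}$, become arbitrarily small with probability arbitrarily close to $1$. Hence $T_n/a^{\alpha-1}$ is tight and converges to the increasing limit of~\eqref{eq:riemann}, which is therefore finite.
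\end{proof}

\section{Regularity of configuration models}\label{sec:CM}

Here we prove Theorem~\ref{thm:CM} and its corollaries. We consider one layer $H$ and drop the index $j$.

Let $g$ be the generating function of $\mathsf d$, and let $\hat g=g'/g'(1)$. Take the branching process tree whose root has offspring generating function $g$ and whose other vertices have $\hat g$. Declare each vertex \emph{open} with probability $x$. Let $\mathcal T$ be the open cluster of a child of the root within its own subtree, empty if the child is closed. Put $\psi=\Pp(|\mathcal T|=\infty)$ and $\chi=\E[|\mathcal T|;|\mathcal T|<\infty]$. By~\cite{J1}, the layer has as its profile the probability $\theta(x)$ that the root lies in an infinite open cluster.

Note that $x(s_*)\le p_c<1$. Fix a compact interval $\mathcal I\subset(0,1)$ around $x(s_*)$ on which $\theta>\eta$. On $\mathcal I$ the open tree is supercritical, $\nu=x\hat g'(1-\psi)<1$, and finite clusters have uniformly exponential tails. Conditioning on the first generation gives
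\begin{equation}\label{eq:tree}
\psi=x\big(1-\hat g(1-\psi)\big),\quad \theta=x\big(1-g(1-\psi)\big),\quad \chi=\frac{x\hat g(1-\psi)}{1-\nu}>0 .
\end{equation}
These are smooth functions of $x\in\mathcal I$. Differentiation gives $x\psi'=\psi/(1-\nu)$, and then
\begin{equation}\label{eq:russo}
\frac{\theta}{w(\theta)}=x\theta'=\theta+\chi\psi\,\E\mathsf d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Let $m=\lceil\log^2n\rceil$. We write $e_n$ for any quantity bounded by $n^{1/\alpha-1+o(1)}$. By the Dvoretzky--Kiefer--Wolfowitz inequality, w.h.p., for all $x$ and $y$,
\begin{equation}\label{eq:DKW}
\Big|\tfrac1n|\{v\in V_x:d_v>y\}|-xF_n(y)\Big|\le\sqrt{F_n(y)/n}\,\log n .
\end{equation}
Degrees are $O(n^{1/\alpha})$, so the right-hand sides sum over $y$ to $e_n$. Condition on such marks. There are at most $n+1$ different sets $V_x$. It is therefore enough to prove the required estimates w.o.p.\ for a single $x$, uniformly in $x\in\mathcal I$. Call the vertices of $V_x$ open.

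\emph{Step 1: there is at most one component with $m$ or more vertices.} Explore an open component by pairing one active half-edge at a time. Suppose that at most $\eps n$ steps have been made and at most $\eps n$ half-edges are active. Count only the gains from new open vertices of degree at most a large constant. By supercriticality, for small $\eps$ the number of active half-edges then dominates a random walk with bounded steps and positive drift.

Except with probability $e^{-cm}$, an exploration that lasts $m-1$ steps thus reaches $c'n$ active half-edges. The same holds for a second exploration, unless it meets the first. Two such sets of half-edges are joined with probability $1-e^{-cn}$. So w.o.p.\ the graph $H[V_x]$, and each graph $H[V_x\setminus\{v\}]$, has at most one component with $m$ or more vertices.

For the rest of the proof, define $\Phi$ with cutoff $m$ instead of $\eta n$. Let $\cC=\Phi(V_x)$ and $D_v=|\cC|-|\Phi(V_x\setminus\{v\})|$. Clearly $D_v\le1+md_v=o(n)$. By Step 1 and~\eqref{eq:sums} below, the two cutoffs w.o.p.\ give the same $\cC$ and $D_v$.

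\emph{Step 2: expectations.} For a half-edge $e$ at $v\in\cC$, consider the component of $H[V_x\setminus\{v\}]$ to which $e$ leads. If it exists and has fewer than $m$ vertices, let $\phi_e$ be its size divided by the number of edges joining it to $v$. In all other cases let $\phi_e=0$. Then $D_v=1+\sum_{e\text{ at }v}\phi_e$ for $v\in\cC$.

Both $\phi_e$ and the event $\{v\in\cC\}$ are determined by explorations that stop on finding $m$ open vertices. Each step finds a new open vertex with probability at least $c$. So w.o.p.\ such an exploration takes at most $m^2$ steps, and it only needs to know degrees truncated at $m^2+1$.

By the tail bound on $F_n$, any $q$ vertices carry $O(n(q/n)^{1-1/\alpha})$ half-edges. Together with~\eqref{eq:DKW}, this shows that once $q$ vertices have been seen, the next step can be coupled with the corresponding step in the tree with failure probability
\begin{equation}\label{eq:TV}
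O\big(m^2e_n+(q/n)^{1-1/\alpha}\big).
\end{equation}
In the tree, replacing ``at least $m$ vertices'' by ``infinite'' costs $O(e^{-cm})$. Apply this from a uniform vertex and from a uniform half-edge. Since $\phi_e\le m$, we obtain
\[
\E|\cC|=n\big(\theta+O(e_n)\big),\qquad \E\sum_e\phi_e=n\big(\chi\psi\,\E\mathsf d+O(e_n)\big).
\]

\emph{Step 3: concentration.} Suppose that an edge is added between two open vertices. For each endpoint, take its component if that has fewer than $m$ vertices, and otherwise take a connected set of $m$ vertices containing the endpoint. The increase of $|\Phi|$ is at most $2m$. It stays the same if a vertex outside these two sets is deleted first. Hence at most $2m$ of the numbers $D_v$ change, each by at most $2m$.

So a switching of two pairs changes $|\cC|$, $\sum_vD_v$ and $\sum_v\min(D_v,\ell_n)^2$ by $n^{o(1)}$. Expose the pairs one by one and apply Azuma's inequality. W.o.p.\ each of the three quantities is within $n^{1/2+o(1)}$ of its mean. By~\eqref{eq:russo},
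\begin{equation}\label{eq:sums}
\frac{|\cC|}n=\theta(x)+O(e_n),\qquad \frac1n\sum_vD_v=\frac{\theta(x)}{w(\theta(x))}+O(e_n).
\end{equation}
Together with~\eqref{eq:scales}, this proves (R1). It also shows, by monotonicity, that densities near $s_*$ occur only for $x\in\mathcal I$.

\emph{Step 4: condition (R2) for $\alpha=2$.} For small $\eps>0$,
\[
\sum_vD_v^2\mathbf 1[D_v>\ell_n]\le\ell_n^{-\eps}\sum_v(1+md_v)^{2+\eps}=o(n).
\]
Let $\mathcal D$ be $1$ plus the total size of the finite open branches at the root of the tree, conditioned on the root lying in an infinite cluster. By~\eqref{eq:TV}, all branches at a vertex of degree at most $n^{1/10}$ can be coupled with the tree with failure probability $n^{-c}$. The other vertices form a fraction $O(n^{-1/5})$. Since $\ell_n=n^{o(1)}$, Step 3 gives $|\cC|^{-1}\sum_vD_v^2=\E\mathcal D^2+o(1)$ w.o.p. Thus (R2) holds with $\sigma(s)=\operatorname{Var}\mathcal D$ evaluated at $x=x(s)$. This function is continuous and positive.

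\emph{Step 5: condition (R2) for $\alpha<2$.} Let $v$ be open with $d_v\ge m^5$. Explore the branches at $v$ one after another, as in Step 2. W.o.p.\ this takes at most $m^2d_v\le n^{1/\alpha+o(1)}$ steps, so the error in~\eqref{eq:TV} stays below $n^{-c}$. In particular, w.o.p.\ only $o(d_v)$ half-edges of $v$ are reached from earlier branches. Every other half-edge contributes at most $m$ vertices to the small components, and it contributes $\chi+o(1)$ in conditional mean. By Azuma's inequality, w.o.p.\ $v\in\cC$ and
\[
D_v=(\chi+o(1))\,d_v .
\]
Vertices with $d_v<m^5$ have $D_v<\ell_n$. By~\eqref{eq:DKW} and Assumption~\ref{asm:deg}(b), condition (R2) holds with $\sigma(s)=\kappa x\chi^\alpha/s$ at $x=x(s)$. Here we use that $1/(2\alpha-1)<1/\alpha$.

\emph{Step 6: Erd\H{o}s--R\'enyi layers.} The degrees w.h.p.\ satisfy Assumption~\ref{asm:deg}(a) with Poisson $\mathsf d$. Indeed, w.h.p.\ $\max_v d_v\le\log n$ and $\sum_v d_v^3=O(n)$, and each $F_n(y)$ has variance and bias $O(1/n)$. Given its degrees, the graph is a configuration model conditioned to be simple. The probability of being simple is bounded away from $0$ when $\sum_v d_v^2=O(\sum_vd_v)$, see~\cite{J2}. So regularity and~\eqref{eq:sums} carry over.
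\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ER}]
On $(0,\theta_j(1)]$, equation~\eqref{eq:tree} gives
\[
x_j(s)=\frac{s}{1-e^{-\lambda_js}},\qquad w_j(s)=1-\frac{\lambda_js}{e^{\lambda_js}-1}=1-\nu_j .
\]
The hypothesis says that $P(s)<1$ for some $s$, while $P\ge1$ beyond $\min_j\theta_j(1)$. Since $w_j(0+)=0$ and $w_j'>0$, the minimum of $P$ is unique and non-degenerate.

The finite and the infinite branches at the root form independent Poisson families. So $\mathcal D$ is the total progeny of a Poisson branching process with mean $\nu_j$, and its variance is $\nu_j/(1-\nu_j)^3$. Hence $\sigma=\nu_1+\nu_2=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SF}]
Only the example needs proof. There $\hat g(z)=1-(1-z)^{\alpha-1}$, so~\eqref{eq:tree} gives $x=\psi^{2-\alpha}$ and $s=x(\alpha\psi-\psi^\alpha)/(\alpha-1)$. The parameter $q=\psi^{\alpha-1}\in(0,1]$ is a smooth function of $s$ with positive derivative, and
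\[
P=\frac{x^2}{s}=\frac{\alpha-1}{q(\alpha-q)} .
\]
This has a unique non-degenerate minimum at $q=\alpha/2$, with value $4(\alpha-1)/\alpha^2<1$.
\end{proof}

\section{The critical window of ECER graphs}\label{sec:ER}

The variance in Theorem~\ref{thm:window} comes from the whole history of the cascade. The independence in Lemma~\ref{lem:coupling} lets us find it without following that history.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Begin the deletion process with $n-h$ attacks, and follow it until the next stable set. During this cascade, $p_r=p_h$ is the $(h+1)$-th smallest mark, so $p_r=p_c+O_\Pp(n^{-1/2})$. The proof of Lemma~\ref{lem:local} gives part (i) of that lemma. It also gives part (iii) for all $r\in[\eta n,h]$ with $|r-r_*|\ge\delta n$. So only $O(1)$ stages start outside $|t|\le\delta n$, and the cascade does not stop there at a nonempty set.

Define the independent processes
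\[
\Delta_j(x)=\log x_j\big(|\Phi_j(\{v:U^j_v<x\})|/n\big)-\log x .
\]
By~\eqref{eq:clocks}, during the cascade and for $|t|\le\delta n$,
\begin{equation}\label{eq:offset}
Y(t)-f(t)=r_*\Big(\log\frac{p_c}{p_h}-\log\frac{nQ_r}{r}-\Delta_1(z_{1,r})-\Delta_2(z_{2,r})\Big).
\end{equation}
By~\eqref{eq:sums}, this is uniformly at most $n^{1/2+o(1)}$ in absolute value. Hence $Y(t)\ge ct^2/n$ for $|t|\ge t_*=\lfloor n^{4/5}\rfloor$. For $|t|\le t_*$ we get $z_{j,r}=x_j^*+O(n^{-1/5})$, where $x_j^*=x_j(s_*)$.

As $-\log x$ increases, each remaining vertex is deleted at rate $1$. By (R1) and (R2), the process $\Delta_j$ has drift $o(n^{-1/3})$ and quadratic variation rate $O(1/n)$. By Doob's inequality, its oscillation on an interval of length $O(n^{-1/5})$ around $x_j^*$ is $o_\Pp(n^{-1/2})$. The same holds for $\log(nQ_r/r)$, which has independent increments. With $\Gamma_n=(Y(-t_*)-f(-t_*))/\sqrt n$, we conclude that during the cascade
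\begin{equation}\label{eq:parabola}
Y(t)=f(t)+\big(\Gamma_n+o_\Pp(1)\big)\sqrt n\qquad\text{uniformly in }|t|\le t_* .
\end{equation}

We now identify the law of $\Gamma_n$. The giant of an Erd\H{o}s--R\'enyi graph with $k$ vertices and mean degree $\mu=\mu_k\to\mu_\infty\in(1,\infty)$ is asymptotically normal with mean $k\varrho$ and variance $k\varrho(1-\varrho)/(1-\mu(1-\varrho))^2$, where $\varrho=1-e^{-\mu\varrho}>0$; see~\cite{BR}. Apply this conditionally on the binomial number of marks below $x_j^*$. In the limit, $\varrho=s_*/x_j^*$ and $1-\mu(1-\varrho)=w_j$. It follows that $\sqrt n\,\Delta_j(x_j^*)$ is asymptotically centered normal with variance
\[
\Big(\frac1{x_j^*}-1\Big)+\frac{x_j^*\varrho(1-\varrho)}{s_*^2}=\frac1{s_*}-1 .
\]
Equation~\eqref{eq:offset} at $t=-t_*$ now becomes
\[
\Big(\frac{\Gamma_n}{s_*}+\frac{\zeta}{p_c}\Big)+\sqrt n\log\frac{np_h}{h}+\sqrt n\log\frac{nQ_{r_*}}{r_*}
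=-\sqrt n\sum_j\Delta_j(x_j^*)+o_\Pp(1).
\]
The three terms on the left are independent. The first depends only on the layers, the permutations and the order of the marks. The second depends on an order statistic of the marks, and the third on the auxiliary variables. The last two are asymptotically centered normal with variances $1/p_c-1$ and $1/s_*-1$. Dividing characteristic functions shows that the first is asymptotically centered normal with variance $1/s_*-1/p_c$. Thus $\Gamma_n\to\Gamma$ in distribution.

If $\Gamma_n<-\eps$, then~\eqref{eq:parabola} and $Y\ge0$ force the cascade to stop before $t=0$. If $\Gamma_n>\eps$, then $Y$ has no zero and the cascade ends at $\emptyset$. In that case, put $t=un^{3/4}$ and count stages by~\eqref{eq:length}, as in~\eqref{eq:riemann}. At most $Cn^{1/4}/L+O(\log n)$ stages start with $|u|>L$. So the duration is
\[
(1+o_\Pp(1))\,2w_1w_2\,n^{1/4}\int_{\mathbb R}\frac{du}{\Gamma_n+bu^2/2}
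=(1+o_\Pp(1))\,2\pi w_1w_2\sqrt{\frac2{b\,\Gamma_n}}\;n^{1/4}.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Open questions}\label{sec:open}

Our results concern two colors whose graphs are independent. With more colors, the graphs obtained by removing one color overlap, and Lemma~\ref{lem:coupling} no longer applies.

\begin{question}
Does the color-avoiding cascade of an ECER graph with $k\ge3$ colors have the scaling limit of Corollary~\ref{cor:ER}, up to constants?
\end{question}

The edge-colored configuration model proposed in~\cite{RVFM} allows the two degrees of a vertex to be correlated. If hubs are hubs in both colors, they are rarely cut off, which may suppress the large jumps of $\mathcal L$.

\begin{question}
For which joint degree distributions with infinite variance is the limit stable, and for which is it Brownian?
\end{question}

Theorem~\ref{thm:main} gives convergence in distribution for the cascade started by the last deletion. Simulations such as those of~\cite{ZBCBSH} also consider mean durations, and cascades in which all deletions up to the sample threshold are made at once.

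\begin{question}
Does $\E T_n/a_n^{\alpha-1}$ converge? What is the limit law of the duration when all these deletions are made at once?
\end{question}

\end{document}
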